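\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\vk}{\varkappa}
\newcommand{\vp}{\varphi}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\SP}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Absence and presence of Lavrentiev's phenomenon\\
for double phase functionals: a short proof by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borowski, Chlebicka, De Filippis, and
Miasojedow on Lavrentiev's phenomenon for double phase functionals with weights
in $\SP^\vk$. The gap is excluded by ordinary convolution and a telescoping sum
of truncations, with no localization or deformation of the domain. The
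counterexample is verified by one application of H\"older's inequality.
\end{abstract}

\section{Introduction}

This note concerns the functional
\begin{equation}\label{eq:F}
 \cF[u]=\int_\Omega M(x,|\nabla u|)\,dx\,,\qquad M(x,s)=s^p+a(x)s^q\,.
\end{equation}
Throughout, $\Omega\subset\rn$ is open and bounded, $n\ge2$, and
$a:\Omega\to[0,\infty)$ is measurable and bounded. The energy space is
\[
 W(\Omega):=\big\{u\in W^{1,1}_0(\Omega):\ \cF[u]<\infty\big\}\,.
\]
For a boundary datum $u_0$ of finite energy, one speaks of Lavrentiev's
phenomenon when
\begin{equation}\label{eq:gap}
 \inf_{v\in u_0+W(\Omega)}\cF[v]<\inf_{w\in u_0+C_c^\infty(\Omega)}\cF[w]\,.
\end{equation}

Zhikov~\cite{Zh} found a planar example of~\eqref{eq:gap}. Esposito, Leonetti,
and Mingione~\cite{ELM} carried it over to all dimensions, with
$a\in C^{0,\alpha}$ and $p<n<n+\alpha<q$, and fractal examples with no
dimensional threshold appear in~\cite{BDS}. In the other direction,
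Bul\'i\v{c}ek, Gwiazda, and Skrzeczkowski~\cite{BGS} excluded the gap for
$a\in C^{0,\alpha}$ and $q\le p+\alpha$; see also~\cite{CM,BCM}. To allow
$q-p$ to be arbitrarily large, Borowski, Chlebicka, De Filippis, and
Miasojedow~\cite{BCFM} introduced the following class.

\begin{defi}[Class $\SP^\vk(\Omega)$]
Given $\vk>0$, we write $a\in\SP^\vk(\Omega)$ if, for some constant $C$,
\begin{equation}\label{eq:Z}
 a(x)\le C\big(a(y)+|x-y|^\vk\big)\qquad\text{for all }x,y\in\Omega\,.
\end{equation}
\end{defi}

Our purpose is to give a simpler proof of their main result,
\cite[Theorem~1]{BCFM}.

\begin{theo}\label{theo:main}
Let $1<p<q<\infty$ and $\vk>0$.
\begin{enumerate}
\item[(i)] Let $q\le p+\vk$, let $\Omega$ be a Lipschitz domain, and let
$a\in\SP^\vk(\Omega)$. Then for every $u_0$ with $\cF[u_0]<\infty$,
\[
 \inf_{v\in u_0+W(\Omega)}\cF[v]=\inf_{w\in u_0+C_c^\infty(\Omega)}\cF[w]\,.
\]
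\item[(ii)] Let $p<n<n+\vk<q$. Then~\eqref{eq:gap} holds for some Lipschitz
domain $\Omega$, some $a\in\SP^\vk(\Omega)$, and some $u_0$ with
$\cF[u_0]<\infty$.
\end{enumerate}
\end{theo}

Later work has widened the scope of {\it (i)}: to non-convex
problems~\cite{BBCLM}, to products of $\SP^\vk$ weights and Muckenhoupt
weights~\cite{Bor}, and to the optimal range of exponents when
$p>n$~\cite{HO}.

\medskip

Let us explain the method and what it saves. The energy estimate for a mollified
function takes only a few lines. Most of the work in {\it (i)} arises because
mollification destroys zero boundary values. In~\cite{BCFM}, as
in~\cite{BGS,BCM}, this is repaired geometrically. The domain is covered by
star-shaped pieces, the function is split by a partition of unity, and each part
is convolved after shrinking, which requires separate lemmas on the shrinking
operator. Another approach lets the radius of mollification depend on the
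distance to the boundary~\cite{Koch}.

We use none of these constructions. If $|v|\le k$ and $v=0$ outside $\Omega$,
then on $\partial\Omega$ the ordinary mollification of $v$ is smaller in modulus
than $\lambda k$, with a fixed $\lambda<1$, because a fixed share of the kernel
falls outside $\Omega$. So the part of the mollified function above the level
$\lambda k$ already has compact support in $\Omega$. This approximates the slice
of any $u\in W(\Omega)$ between the levels $\lambda k$ and $k$, and $u$ is the
sum of such slices. The same sum disposes of unbounded $u$.

I have not found this treatment of the boundary in the literature. The other
ingredients are known. The estimate in Step~1 of the proof of
Theorem~\ref{theo:approx} is that of~\cite{BGS,BCFM}, with roots
in~\cite{Zh,ELM,CM}, and the idea of applying it to truncations is taken
from~\cite{BGS}. Removing the small values of a \emph{continuous} function that
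vanishes on the boundary is a classical way to obtain compact support. H\"ast\"o
and Ok~\cite{HO} use it for $p>n$, before mollifying, as part of a finer
modification of the range. Here $u$ may be discontinuous, so we cut after
mollifying and iterate the partial gain, much as in the usual proof of Tietze's
extension theorem.

For {\it (ii)} we keep the double cone and the comparison of $t^p$ with $t^q$
from~\cite{Zh,ELM,BCFM}. We only shorten the verification, by integrating along
diameters in a narrower cone. This removes the singular angular integrals and
the optimization in Young's inequality. Both proofs rely only on textbook facts.

\medskip

\noindent{\bf Organization of the paper.} Section~\ref{sec:prelim} lists those
facts. Parts {\it (i)} and {\it (ii)} of Theorem~\ref{theo:main} are proved in
Sections~\ref{sec:absence} and~\ref{sec:sharp}. Section~\ref{sec:gen}, which is
not needed for Theorem~\ref{theo:main}, records what else the argument gives.

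\section{Preliminaries}\label{sec:prelim}

We write $B_r(x)$ for an open ball and $B_r=B_r(0)$. Functions in $W(\Omega)$
are extended by zero, so that they belong to $W^{1,1}(\rn)$ and their gradients
vanish a.e.\ outside $\Omega$. We equip $W(\Omega)$ with the norm
\[
 \|u\|:=\|\nabla u\|_{L^p(\Omega)}+\|a^{1/q}\nabla u\|_{L^q(\Omega)}\,,
\]
for which $\|u_j\|\to0$ if and only if $\cF[u_j]\to0$. Let $H(\Omega)$ be the
closure of $C_c^\infty(\Omega)$ in $W(\Omega)$. It is a closed linear subspace.
It contains every Lipschitz function with compact support in $\Omega$, since the
mollifications of such a function converge in $W^{1,q}$ and $a$ is bounded.

For $k>0$ let $T_k(s)=\max\{-k,\min\{s,k\}\}$. Composition with $T_k$ preserves
$W^{1,1}$ and $W^{1,1}_0$, and for $u\in W^{1,1}$ and $c\in\R$ one has
(see~\cite[Section~7.4]{GT})
\begin{equation}\label{eq:chain}
 \nabla T_ku=\one_{\{|u|\le k\}}\nabla u\quad\text{a.e.},\qquad\qquad
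 \nabla u=0\quad\text{a.e. on }\{u=c\}\,.
\end{equation}
We also recall that a sequence converging in $L^1$ has a subsequence which
converges a.e.\ and has an integrable majorant~\cite[Theorem~4.9]{Br}.

Fix $0\le\rho\in C_c^\infty(B_1)$ with $\int\rho\,dx=1$ and $\rho\ge c_0>0$ on
$B_{1/2}$, and put $\rho_\delta(x)=\delta^{-n}\rho(x/\delta)$ for
$\delta\in(0,1)$. A bounded Lipschitz domain has an exterior cone of fixed size
at each boundary point, so for some $c_1>0$
\begin{equation}\label{eq:density}
 |B_r(x)\setminus\Omega|\ge c_1r^n\qquad
 \text{for all }x\in\partial\Omega,\ r\in(0,1)\,.
\end{equation}
Taking $r=\delta/2$ gives $\rho_\delta*\one_\Omega\le1-2^{-n}c_0c_1$ on
$\partial\Omega$. We can therefore fix $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:lambda}
 \rho_\delta*\one_\Omega<\lambda\quad\text{on }\partial\Omega\,,\qquad
 \text{for all }\delta\in(0,1)\,.
\end{equation}
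Nothing else about $\partial\Omega$ is used in the next section.

\section{Approximation and absence of the gap}\label{sec:absence}

\subsection{Approximation}

\begin{theo}[Density of smooth functions]\label{theo:approx}
Under the assumptions of Theorem~\ref{theo:main}~(i), we have
$H(\Omega)=W(\Omega)$.
\end{theo}

\begin{proof}
Fix $u\in W(\Omega)$ and $k>0$. Put $v=T_ku$ and $v_\delta=\rho_\delta*v$, and
let $f\in L^1(\rn)$ be the extension of $M(\cdot,|\nabla v|)$ by zero. The
constants $C$ below may depend on $k$, but not on $x$ or $\delta$.

\smallskip
\emph{Step 1. The energy of $v_\delta$.} Since
$|\nabla v_\delta|\le k\|\nabla\rho\|_{L^1}\delta^{-1}$ and $q-p\le\vk$, we have
\begin{equation}\label{eq:balance}
 \delta^\vk|\nabla v_\delta|^{q-p}\le C\,.
\end{equation}
Let $x\in\Omega$ and $m=\inf_{\Omega\cap B_\delta(x)}a$. Then
$a(x)\le C(m+\delta^\vk)$ by~\eqref{eq:Z}. Using~\eqref{eq:balance}, and then
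Jensen's inequality for the convex function $\xi\mapsto|\xi|^p+m|\xi|^q$, we get
\begin{equation}\label{eq:jensen}
 M(x,|\nabla v_\delta(x)|)
 \le C\big(|\nabla v_\delta(x)|^p+m|\nabla v_\delta(x)|^q\big)
 \le C(\rho_\delta*f)(x)\,.
\end{equation}

\emph{Step 2. One slice.} Consider on $\Omega$ the functions
\[
 w_\delta:=v_\delta-T_{\lambda k}v_\delta\qquad\text{and}\qquad
 w:=v-T_{\lambda k}v=T_ku-T_{\lambda k}u\,.
\]
By~\eqref{eq:lambda}, on $\partial\Omega$ we have
$|v_\delta|\le k\,\rho_\delta*\one_\Omega<\lambda k$. Hence the compact set
$\{x\in\overline\Omega:|v_\delta(x)|\ge\lambda k\}$ lies in $\Omega$. The
Lipschitz function $w_\delta$ vanishes off this set, so $w_\delta\in H(\Omega)$.

Choose a sequence $\delta\to0$ along which $v_\delta\to v$ and
$\nabla v_\delta\to\nabla v$ a.e., and $\rho_\delta*f\le g$ for some $g\in L^1$.
Then
\[
 \nabla w_\delta=\one_{\{|v_\delta|>\lambda k\}}\nabla v_\delta
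 \ \longrightarrow\ \one_{\{|v|>\lambda k\}}\nabla v=\nabla w
 \qquad\text{a.e. in }\Omega\,.
\]
Indeed, the indicators converge a.e.\ on $\{|v|\ne\lambda k\}$, while
$\nabla v=0$ a.e.\ on $\{|v|=\lambda k\}$ by~\eqref{eq:chain}. Moreover,
\eqref{eq:jensen} gives $M(\cdot,|\nabla w_\delta-\nabla w|)\le C(g+f)$. By
dominated convergence $\cF[w_\delta-w]\to0$. Thus
\begin{equation}\label{eq:slice}
 T_ku-T_{\lambda k}u\in H(\Omega)\qquad\text{for every }k>0\,.
\end{equation}

\emph{Step 3. The sum of the slices.} Adding~\eqref{eq:slice} over
$k=\lambda^i$, $-j\le i<j$, shows that
$u_j:=T_{\lambda^{-j}}u-T_{\lambda^j}u\in H(\Omega)$ for $j\ge1$.
By~\eqref{eq:chain} and dominated convergence,
\[
 \cF[u-u_j]=\int_{\{0<|u|\le\lambda^j\}\cup\{|u|>\lambda^{-j}\}}
 M(x,|\nabla u|)\,dx\xrightarrow[j\to\infty]{}0\,.
\]
Hence $u\in H(\Omega)$.
\end{proof}

\subsection{Absence of Lavrentiev's phenomenon}

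\begin{proof}[Proof of Theorem~\ref{theo:main} (i)]
Given $u\in W(\Omega)$, Theorem~\ref{theo:approx} provides
$\vp_j\in C_c^\infty(\Omega)$ with $\|\vp_j-u\|\to0$. As
$\cF[v]=\|\nabla v\|_{L^p}^p+\|a^{1/q}\nabla v\|_{L^q}^q$, the triangle
inequality yields $\cF[u_0+\vp_j]\to\cF[u_0+u]$. So the infimum over
$u_0+C_c^\infty(\Omega)$ is at most the infimum over $u_0+W(\Omega)$. The
reverse inequality holds because $C_c^\infty(\Omega)\subset W(\Omega)$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Let $\Omega=B_1$, and fix $\psi\in C^\infty(\R)$ with
$\psi(s)=\operatorname{sgn}s$ for $|s|\ge\frac12$. For $t>0$ set
\[
 a(x):=\max\{2|x_n|-|x|,0\}^\vk\,,\qquad
 u_0(x):=t\,\psi(x_n)\,,\qquad
 u_*(x):=t\,\psi(x_n/|x|)\,.
\]
The function $a^{1/\vk}$ is $3$-Lipschitz, so
$a(x)\le6^\vk(a(y)+|x-y|^\vk)$ and $a\in\SP^\vk(B_1)$. The datum $u_0$ is smooth
on $\rn$, and in particular $\cF[u_0]<\infty$.

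\begin{proof}[Proof of Theorem~\ref{theo:main} (ii)]
The constants $C$ depend only on $n,p,q,\vk$, and $\psi$. We have
$|\nabla u_*|\le Ct/|x|$, and $\nabla u_*=0$ wherever $a>0$. Since $p<n$,
\begin{equation}\label{eq:upper}
 \cF[u_*]=\int_{B_1}|\nabla u_*|^p\,dx\le Ct^p\,.
\end{equation}
The function $u_*$ is bounded, is smooth on every line missing the origin, and
has an integrable gradient, so $u_*\in W^{1,1}(B_1)$. It is smooth near
$\partial B_1$ and equals $u_0$ on $\partial B_1$. Hence $u_*\in u_0+W(B_1)$.

Now let $w\in u_0+C_c^\infty(B_1)$ and
$\omega\in\Sigma:=\{\omega\in\partial B_1:\omega_n>\frac34\}$. Then
$w(\pm\omega)=\pm t$, and $a(r\omega)\ge(|r|/2)^\vk$ for $|r|<1$. By H\"older's
inequality on the diameter through $\omega$,
\begin{align*}
 (2t)^q\le\Big(\int_{-1}^1|\nabla w(r\omega)|\,dr\Big)^q
 &\le\Big(\int_{-1}^1|r|^{-\frac{n-1+\vk}{q-1}}\,dr\Big)^{q-1}
   \int_{-1}^1|\nabla w(r\omega)|^q|r|^{n-1+\vk}\,dr\\
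 &\le C\int_{-1}^1a(r\omega)|\nabla w(r\omega)|^q|r|^{n-1}\,dr\,,
\end{align*}
where the negative power of $|r|$ is integrable because $q>n+\vk$. Integrating
over $\omega\in\Sigma$, we obtain
\begin{equation}\label{eq:lower}
 t^q\le C\int_{B_1}a(x)|\nabla w|^q\,dx\le C\cF[w]\,.
\end{equation}
As $q>p$, estimates~\eqref{eq:upper} and~\eqref{eq:lower} give~\eqref{eq:gap}
for large $t$.
\end{proof}

\section{Generalizations}\label{sec:gen}

\subsection{Rough domains and other exponents}

The proof of Theorem~\ref{theo:approx} also covers the ranges of exponents
in~\cite[Theorems~2--4]{BCFM}. It needs neither $p>1$ nor a Lipschitz boundary.

\begin{theo}\label{theo:gen}
Let $\Omega$ be a bounded open set satisfying~\eqref{eq:density}, let
$1\le p<q<\infty$, and let $a\in\SP^\vk(\Omega)$. A function $u\in W(\Omega)$
belongs to $H(\Omega)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $q\le p+\vk\max\{1,p/n\}$;
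\item[(ii)] the zero extension of $u$ is in $C^{0,\gamma}(\rn)$, where
$\gamma\in(0,1]$ and $(1-\gamma)(q-p)\le\vk$.
\end{enumerate}
\end{theo}

\begin{proof}
The condition $q\le p+\vk$ was used only to get~\eqref{eq:balance} for $v=T_ku$.
By H\"older's inequality,
$|\nabla v_\delta|\le\|\rho_\delta\|_{L^{p'}}\|\nabla u\|_{L^p}\le
C\delta^{-n/p}$, so~\eqref{eq:balance} also holds when $q\le p+\vk p/n$. In case
{\it (ii)}, $v$ is $\gamma$-H\"older continuous on $\rn$. Since
$\int\nabla\rho_\delta\,dy=0$,
\[
 |\nabla v_\delta(x)|
 =\Big|\int_{\rn}\nabla\rho_\delta(y)\big(v(x-y)-v(x)\big)\,dy\Big|
 \le C\delta^{\gamma-1}\,,
\]
which again gives~\eqref{eq:balance}.
\end{proof}

On a Lipschitz domain, every $u\in W(\Omega)\cap C^{0,\gamma}(\Omega)$ extends
continuously to $\overline\Omega$ and has zero trace, so its zero extension is
in $C^{0,\gamma}(\rn)$, as {\it (ii)} requires.

\subsection{General integrands}

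Theorem~\ref{theo:main} {\it (i)} remains true for the infima of
$\cG[v]=\int_\Omega G(x,v,\nabla v)\,dx$, where $G$ is a Carath\'eodory function
with $|G(x,z,\xi)|\le CM(x,|\xi|)+h(x)$ and $h\in L^1(\Omega)$; compare
\cite[Theorem~5]{BCFM}. Indeed, given $u\in W(\Omega)$, choose
$\vp_j\in C_c^\infty(\Omega)$ with $\sum_j\cF[\vp_j-u]<\infty$. By Poincar\'e's
inequality we may assume that $\vp_j\to u$ and $\nabla\vp_j\to\nabla u$ a.e. The
integrands of $\cG[u_0+\vp_j]$ are bounded in modulus by the integrable function
\[
 h+CM(\cdot,|\nabla(u_0+u)|)+C\sum_iM(\cdot,|\nabla(\vp_i-u)|)\,.
\]
Hence $\cG[u_0+\vp_j]\to\cG[u_0+u]$, and the two infima agree.

\begin{thebibliography}{99}\small

\bibitem{BDS} A.~Kh.~Balci, L.~Diening, and M.~Surnachev.
New examples on Lavrentiev gap using fractals.
\emph{Calc. Var. Partial Differential Equations}, 59, Paper No.~180, 2020.

\bibitem{Bor} M.~Borowski.
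Smoothness of weight sharply discards Lavrentiev's gap for double phase
functionals. arXiv:2509.06567, 2025.

\bibitem{BBCLM} M.~Borowski, P.~Bousquet, I.~Chlebicka, B.~Lledos, and
B.~Miasojedow. Discarding Lavrentiev's gap in non-autonomous and non-convex
variational problems. arXiv:2410.14995, 2024.

\bibitem{BCFM} M.~Borowski, I.~Chlebicka, F.~De~Filippis, and B.~Miasojedow.
Absence and presence of Lavrentiev's phenomenon for double phase functionals
upon every choice of exponents.
\emph{Calc. Var. Partial Differential Equations}, 63, 2024.
Theorem numbers refer to arXiv:2303.05877.

\bibitem{BCM} M.~Borowski, I.~Chlebicka, and B.~Miasojedow.
Absence of Lavrentiev's gap for anisotropic functionals.
\emph{Nonlinear Anal.}, 246, Paper No.~113584, 2024.

\bibitem{Br} H.~Brezis.
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}.
Springer, 2011.

\bibitem{BGS} M.~Bul\'i\v{c}ek, P.~Gwiazda, and J.~Skrzeczkowski.
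On a range of exponents for absence of Lavrentiev phenomenon for double phase
functionals. \emph{Arch. Ration. Mech. Anal.}, 246:209--240, 2022.

\bibitem{CM} M.~Colombo and G.~Mingione.
Bounded minimisers of double phase variational integrals.
\emph{Arch. Ration. Mech. Anal.}, 218:219--273, 2015.

\bibitem{ELM} L.~Esposito, F.~Leonetti, and G.~Mingione.
Sharp regularity for functionals with $(p,q)$ growth.
\emph{J. Differential Equations}, 204:5--55, 2004.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, second edition, 1983.

\bibitem{HO} P.~H\"ast\"o and J.~Ok.
Optimal approximation results for non-standard growth functionals in the
super-dimensional case. arXiv:2611.15428, 2026.

\bibitem{Koch} L.~Koch.
On global absence of Lavrentiev gap for functionals with $(p,q)$-growth.
arXiv:2210.15454, 2022.

\bibitem{Zh} V.~V.~Zhikov.
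On Lavrentiev's phenomenon. \emph{Russian J. Math. Phys.}, 3:249--269, 1995.

\end{thebibliography}
\end{document}
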